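\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\title{\bf An explicit solution formula for the\\ velocity extension level set method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent The velocity extension method modifies the transport equation for a level set function so that the norm of the gradient is preserved near the moving interface. Bothe and Soga justified the method by proving that an associated fully nonlinear first-order PDE has a $C^2$-solution in a time-global tubular neighborhood of the interface. Their proof estimates the characteristic system and restarts the method of characteristics infinitely often. We give a shorter proof under the same hypotheses. Cones whose tips move with the fluid solve the PDE exactly, and their envelope can be written in closed form in terms of the flow map. One differential identity and the inverse function theorem verify this formula for all times at once. We also give condensed proofs of the accompanying results on viscosity solutions.
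\end{abstract}

\section{Introduction}

Consider a fluid that moves in a bounded domain $\Omega\subset\R^3$ with a prescribed velocity $v=v(t,x)$. We write $X(s,\tau,z)$ for the solution of
\begin{align}\label{ODE}
x'(s)=v(s,x(s)),\quad x(\tau)=z,
\end{align}
and put $X_t:=X(t,0,\cdot)$. Initially, one phase occupies a subdomain $\Omega^+(0)$ bounded by a closed $C^2$-surface $\Sigma(0)\subset\Omega$, and the other occupies $\Omega^-(0):=\Omega\setminus\overline{\Omega^+(0)}$. At time $t$, the phases and the interface are
\[
\Omega^\pm(t):=X_t(\Omega^\pm(0)),\qquad \Sigma(t):=X_t(\Sigma(0)).
\]
The level set method starts from a function $\phi^0:\Omega\to\R$ with
\begin{align}\label{sign0}
\phi^0>0\mbox{ in }\Omega^+(0),\quad \phi^0<0\mbox{ in }\Omega^-(0),\quad \phi^0=0\mbox{ on }\Sigma(0),
\end{align}
and evolves it into a function $\phi$ which, wherever it is defined, satisfies
\begin{align}\label{sign}
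\phi(t,\cdot)>0\mbox{ in }\Omega^+(t),\quad \phi(t,\cdot)<0\mbox{ in }\Omega^-(t),\quad \phi(t,\cdot)=0\mbox{ on }\Sigma(t).
\end{align}
Passive transport by $v$ achieves \eqref{sign}, but it lets the gradient grow or decay exponentially. This is harmful when normals and curvatures are computed. We recall three remedies.

Reinitialization methods \cite{SSO} repeatedly replace the level set function by the signed distance function of its zero set; a rigorous treatment is given in \cite{HN}. Nonlinear modification methods add a source term that preserves $|\nabla\phi|$ on the interface; they are analyzed in \cite{H} and \cite{BFS}. The velocity extension method \cite{ZCMO}, \cite{AS} evaluates the velocity at the point $\mathcal{P}^tx$ of $\Sigma(t)$ nearest to $x$:
\begin{align}\label{VE}
\p_t\phi+v(t,\mathcal{P}^tx)\cdot\nabla\phi=0.
\end{align}
If $\phi$ is the signed distance function, then $\mathcal{P}^tx=x-\phi\nabla\phi$, which suggests the equation
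\begin{align}\label{HJ1}
\p_t\phi+v(t,x-\phi\nabla\phi)\cdot\nabla\phi=0;
\end{align}
see \cite{ZCMO} and also \cite{GF}. In \cite{BS}, Bothe and Soga studied the more general equation
\begin{align}\label{HJ2}
\p_t\phi+v\Big(t,x-\frac{\phi\nabla\phi}{|\nabla\phi|^2}\Big)\cdot\nabla\phi=0
\end{align}
and proved the following: {\it for nondegenerate $C^2$-data, \eqref{HJ2} has a $C^2$-solution in a time-global tubular neighborhood of the interface; this solution satisfies \eqref{sign} and preserves $|\nabla\phi|$ in the whole neighborhood; in particular, signed distance data produce the signed distance function at every time.} Their proof follows the scheme of \cite{BFS} and is, to our knowledge, the only one in the literature. It bounds the variational equations of the characteristic system, extracts a uniform time step, and iterates a local construction on shrinking neighborhoods.

The aim of this paper is to replace that construction by a formula. Our starting point is that, for all $a>0$ and $z\in\Omega$, the cones
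\begin{align}\label{cone}
c(t,x)=\pm a\,|x-X_t(z)|
\end{align}
solve \eqref{HJ2} away from their tips, because $x-c\nabla c/|\nabla c|^2=X_t(z)$. At each point $\xi\notin\Sigma(0)$ near $\Sigma(0)$, one of these cones is tangent to $\phi^0$ at $t=0$. We let its tip move with the fluid and take the envelope with respect to $\xi$. The result is formula \eqref{formula} below. It also shows why $|\nabla\phi|$ is preserved: each cone keeps its slope.

The tools are classical. Envelopes of a complete integral go back to Lagrange, and the identity that we check is the strip condition of Cauchy's method; see \cite[Sections 3.1, 3.2]{Evans}. The compactness argument for injectivity is the usual one for tubular neighborhoods \cite{GP}, and a version of it occurs in \cite{BFS}, \cite{BS}. We obtain a $C^2$-function from $C^1$-coordinates by identifying its derivatives, as is done for distance functions in \cite{Foote}. For signed distance data, our parametrization amounts to the normal coordinates of a moving surface \cite[Chapter 2]{PS}. What we add is the complete integral \eqref{cone} and the closed form of its envelope for general data.

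\section{Main results}

Let $\Omega\subset\R^3$ be bounded, open and connected. We adopt the hypotheses of \cite{BS}:
\begin{itemize}
\item[(H1)] $v\in C^0([0,\infty)\times\bar\Omega;\R^3)\cap C^1([0,\infty)\times\Omega;\R^3)$; the second-order $x$-derivatives of $v$ exist and are continuous on $[0,\infty)\times\Omega$; there is $L>0$ such that $v(t,\cdot)$ is $L$-Lipschitz on $\bar\Omega$ for all $t\ge0$.
\item[(H2)] For $t\ge0$, $x\in\p\Omega$ and both signs,
\[
\liminf_{h\to0+}h^{-1}\dist(x\pm hv(t,x),\p\Omega)=0.
\]
\end{itemize}
They give the following standard properties of the flow, where $D$ denotes the spatial Jacobian matrix.

\begin{Lemma}\label{flow}
The flow is a $C^1$-map $X:[0,\infty)^2\times\Omega\to\Omega$, and each $X_t$ is a diffeomorphism of $\Omega$ with inverse $X(0,t,\cdot)$. The map $(t,z)\mapsto DX_t(z)$ is also $C^1$-smooth, and $\dist(X(0,t,x),\p\Omega)\le e^{Lt}\dist(x,\p\Omega)$.
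\end{Lemma}
\begin{proof}
This is recalled in the Appendix.
\end{proof}

Put $\Sigma_\ep(t):=\{x\in\R^3\,|\,\dist(x,\Sigma(t))<\ep\}$. As in \cite{BS}, a {\it ($t$-global) tubular neighborhood} is a set $\Theta\subset[0,\infty)\times\Omega$ with open time slices such that
\begin{align}\label{tube}
\{t\}\times\Sigma_{\ep(t)}(t)\subset\Theta\quad(\forall\,t\ge0)
\end{align}
for some positive nonincreasing function $\ep(\cdot)$. {\it Every relatively open set $\Theta\subset[0,\infty)\times\Omega$ that contains all the sets $\{t\}\times\Sigma(t)$ is a tubular neighborhood.} Indeed, one can take for $\ep(T)$ the distance between the compact set $\{(t,X_t(\xi))\,|\,0\le t\le T,\ \xi\in\Sigma(0)\}$ and the closed set $([0,\infty)\times\R^3)\setminus\Theta$.

The first theorem justifies the velocity extension method.

\begin{Thm}[{\cite[Theorem 2.4, Corollary 2.5]{BS}}]\label{thm-dist}
Let $\phi^0$ satisfy \eqref{sign0} and be $C^2$-smooth with $|\nabla\phi^0|\equiv1$ near $\Sigma(0)$. Then there are a tubular neighborhood $\Theta$ and a solution $\phi\in C^2(\Theta)$ of \eqref{HJ1} with $\phi=\phi^0$ on $\Theta|_{t=0}$, which satisfies \eqref{sign} and $|\nabla\phi|\equiv1$. In $\Theta$, the function $\phi(t,\cdot)$ is the signed distance function of $\Sigma(t)$, and the nearest point $\mathcal{P}^tx$ is unique and equals $x-\phi\nabla\phi$. In particular, $\mathcal{P}^tx$ is $C^1$-smooth in $(t,x)$ and $\phi$ solves \eqref{VE}.
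\end{Thm}

It is a consequence of the main theorem, which allows general initial data.

\begin{Thm}[{\cite[Theorem 2.6]{BS}}]\label{thm-main}
Let $\phi^0$ satisfy \eqref{sign0} and be $C^2$-smooth near $\Sigma(0)$, with $\nabla\phi^0\ne0$ on $\Sigma(0)$. Then there are a tubular neighborhood $\Theta$ and a solution $\phi\in C^2(\Theta)$ of \eqref{HJ2} with $\phi=\phi^0$ on $\Theta|_{t=0}$, such that
\begin{itemize}
\item[\rm(i)] $\phi$ satisfies \eqref{sign} in $\Theta$;
\item[\rm(ii)] for each $(t,x)\in\Theta$ there is $(0,\xi)\in\Theta$ with $|\nabla\phi(t,x)|=|\nabla\phi^0(\xi)|\neq0$.
\end{itemize}
\end{Thm}

\noindent The solution is given parametrically by
\begin{align}\label{formula}
\phi\Big(t,\;X_t(y_0)+\phi^0(\xi)\frac{q}{|q|^2}\Big)=\phi^0(\xi)\,\frac{|\nabla\phi^0(\xi)|}{|q|},
\end{align}
where $\xi$ ranges over a neighborhood of $\Sigma(0)$ and
\begin{align}\label{yq}
y_0(\xi):=\xi-\frac{\phi^0(\xi)\nabla\phi^0(\xi)}{|\nabla\phi^0(\xi)|^2},\qquad
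q(t,\xi):=\big[DX_t(y_0(\xi))\big]^{-{\sf T}}\,\nabla\phi^0(\xi).
\end{align}
Here $A^{-{\sf T}}$ is the inverse transpose of $A$.

For completeness, we also treat the two results of \cite{BS} on the whole domain; they are not needed for the theorems above. Enlarging $L$ if necessary, fix a continuous extension of $v$ to $[0,\infty)\times\R^3$ that is $L$-Lipschitz in $x$. One such extension is McShane's, with components $\min_{z\in\bar\Omega}\{v_i(t,z)+\lambda|x-z|\}$, where $\lambda$ is the original Lipschitz constant. Fix $r_\ast\in(0,1)$ and a nonincreasing $C^1$-function $\eta:[0,\infty)\to[0,1]$ with $\eta(0)=1$ and $\eta=0$ on $[r_\ast,\infty)$. Put
\[
R(p):=\frac{p}{|p|^2+\eta(|p|^2)},\qquad H(t,x,p,u):=v\big(t,x-uR(p)\big)\cdot p.
\]

\begin{Thm}[{\cite[Theorem 2.8]{BS}}]\label{thm-visc}
Let $\phi^0\in C^0(\bar\Omega)$ satisfy \eqref{sign0} and vanish on $\p\Omega$. Then the equation
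\begin{align}\label{HJ3}
\p_tu+H(t,x,\nabla u,u)=0\quad\mbox{in }(0,\infty)\times\Omega
\end{align}
has exactly one viscosity solution $\tilde\phi\in C^0([0,\infty)\times\bar\Omega)$ with $\tilde\phi(0,\cdot)=\phi^0$ and $\tilde\phi=0$ on $[0,\infty)\times\p\Omega$. This solution satisfies \eqref{sign}.
\end{Thm}

\begin{Thm}[{\cite[Theorem 2.9]{BS}}]\label{thm-reg}
Let $\phi^0$ satisfy the assumptions of Theorems \ref{thm-main} and \ref{thm-visc}, and let $\Theta,\phi,\tilde\phi$ be given by these theorems. If $|\nabla\phi^0|^2\ge r_\ast$ on $\Theta|_{t=0}$, then $\tilde\phi=\phi$ in a tubular neighborhood $\tilde\Theta\subset\Theta$.
\end{Thm}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{thm-main}}\label{sec-main}

We have $y_0(\xi)=\xi$ on the compact set $\Sigma(0)$. Hence we can choose $U=\Sigma_{\ep_0}(0)\subset\Omega$ so thin that $\phi^0\in C^2(U)$, $\nabla\phi^0\ne0$ in $U$ and $y_0(U)\subset\Omega$. The vector $q$ in \eqref{yq} is then defined and nonzero on all of $[0,\infty)\times U$. On this set, put
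\[
a:=|\nabla\phi^0(\xi)|,\quad y:=X_t(y_0(\xi)),\quad n:=\frac{q}{|q|},\quad r:=\frac{\phi^0(\xi)}{|q|},\quad Z:=y+rn,
\]
so that \eqref{formula} reads $\phi(t,Z)=ar$. By Lemma \ref{flow}, all these functions are $C^1$-smooth in $(t,\xi)$. The definitions give
\begin{align}\label{at0}
&Z=\xi,\quad ar=\phi^0(\xi),\quad an=\nabla\phi^0(\xi)&&\mbox{if }t=0,\\\label{onS}
&Z=X_t(\xi)&&\mbox{if }\xi\in\Sigma(0).
\end{align}

{\bf Step 1.} {\it The differential identity.} Let $\p$ be one of $\p_t,\p_{\xi_1},\p_{\xi_2},\p_{\xi_3}$. Since $|n|=1$, we have $n\cdot\p n=0$, and so $n\cdot\p Z=n\cdot\p y+\p r$. Therefore
\begin{align}\label{key}
\p(ar)-an\cdot\p Z=r\,\p a-an\cdot\p y=\frac{\phi^0\,\p a-a\,q\cdot\p y}{|q|}.
\end{align}
For $\p=\p_{\xi_i}$, the chain rule and \eqref{yq} give
\[
q\cdot\p_{\xi_i}y=q\cdot DX_t(y_0)\,\p_{\xi_i}y_0=\nabla\phi^0\cdot\p_{\xi_i}y_0.
\]
Thus the numerator on the right of \eqref{key} does not depend on $t$. It vanishes at $t=0$, because the left-hand side does by \eqref{at0}. Hence it vanishes identically. For $\p=\p_t$, we have $\p_ta=0$ and $\p_ty=v(t,y)$. We conclude that, on $[0,\infty)\times U$,
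\begin{align}\label{strip}
\p_{\xi_i}(ar)=an\cdot\p_{\xi_i}Z\quad(i=1,2,3),\qquad \p_t(ar)=an\cdot\p_tZ-an\cdot v(t,y).
\end{align}

{\bf Step 2.} {\it The map $\Psi(t,\xi):=(t,Z(t,\xi))$ is invertible near $[0,\infty)\times\Sigma(0)$.} Let $t\ge0$ and $\xi\in\Sigma(0)$, and suppose that $D_\xi Z(t,\xi)h=0$. As $\phi^0(\xi)=0$, we have $\nabla_\xi(ar)=(a/|q|)\nabla\phi^0(\xi)$ at this point. So \eqref{strip} gives $\nabla\phi^0(\xi)\cdot h=0$, that is, $h$ is tangent to $\Sigma(0)$. Differentiating \eqref{onS} in the direction $h$ yields $DX_t(\xi)h=0$, whence $h=0$. By the inverse function theorem, $\Psi$ is a local $C^1$-diffeomorphism at $(t,\xi)$. (To apply it at $t=0$, use the $C^1$-extension $Z(-t,\xi):=2\xi-Z(t,\xi)$.)

For each $k\in\N$, there is $\ep_k\in(0,\ep_0]$ such that
\[
Z\in\Omega,\quad \det D_\xi Z\ne0\quad\mbox{and}\quad\Psi\mbox{ is injective}\qquad\mbox{on }[0,k]\times\Sigma_{\ep_k}(0).
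\]
The first two properties hold for small $\ep_k$ by compactness. If the third failed for every $\ep_k$, there would be sequences $t_j\to t\in[0,k]$, $\xi_j\to\xi\in\Sigma(0)$ and $\xi_j'\to\xi'\in\Sigma(0)$ with $\xi_j\ne\xi_j'$ and $Z(t_j,\xi_j)=Z(t_j,\xi_j')$. By \eqref{onS}, $X_t(\xi)=X_t(\xi')$, so $\xi=\xi'$. This contradicts the injectivity of $\Psi$ near $(t,\xi)$.

Now put
\[
W:=\bigcup_{k\ge1}\,[0,k)\times\Sigma_{\ep_k}(0),\qquad \Theta:=\Psi(W).
\]
Two points of $W$ with the same image have the same time coordinate. They therefore lie in a common member of the union, the one with the larger $\ep_k$, and so they coincide. Hence $\Psi$ is a $C^1$-diffeomorphism of $W$ onto the relatively open set $\Theta\subset[0,\infty)\times\Omega$. By \eqref{onS}, $\Theta$ contains every $\{t\}\times\Sigma(t)$, so it is a tubular neighborhood.

\medskip
{\bf Step 3.} {\it Verification of the formula.} Define $\phi:=(ar)\circ\Psi^{-1}\in C^1(\Theta)$. Differentiate $ar=\phi(t,Z)$ and compare with \eqref{strip}. Since the vectors $\p_{\xi_i}Z$ form a basis of $\R^3$, we obtain
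\begin{align}\label{grad}
\nabla\phi(t,Z)=an,\qquad (\p_t\phi)(t,Z)=-an\cdot v(t,y)\qquad\mbox{on }W.
\end{align}
The right-hand sides and $\Psi^{-1}$ are $C^1$-smooth, so $\phi\in C^2(\Theta)$. At $x=Z(t,\xi)$ we have
\[
x-\frac{\phi\nabla\phi}{|\nabla\phi|^2}=Z-rn=y\in\Omega,
\]
and therefore \eqref{grad} gives the equation \eqref{HJ2}. The initial condition follows from \eqref{at0}.

Let $(t,\xi)\in W$, and note that $[0,t]\times\{\xi\}\subset W$. Then $(0,\xi)=\Psi(0,\xi)\in\Theta$ and $|\nabla\phi(t,Z)|=a=|\nabla\phi^0(\xi)|\neq0$, which is (ii).

For (i), observe that $\phi(t,Z)=ar$ has the sign of $\phi^0(\xi)$. In view of \eqref{onS}, it suffices to show that $\xi\in\Omega^\pm(0)$ implies $Z(t,\xi)\in\Omega^\pm(t)$. For such $\xi$, injectivity gives $Z(s,\xi)\notin Z(s,\Sigma(0))=\Sigma(s)$ for $0\le s\le t$. So the continuous curve $s\mapsto X(0,s,Z(s,\xi))$ runs in the union of the disjoint open sets $\Omega^+(0)$ and $\Omega^-(0)$. It must stay in the one containing its starting point $\xi$, and (i) follows. \qed

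\subsection{Proof of Theorem \ref{thm-dist}}

Choose $U$ above so that $a\equiv1$. Then $|\nabla\phi|\equiv1$, and \eqref{HJ2} becomes \eqref{HJ1}. The rest is the standard argument for the eikonal equation; cf.\ \cite[Proposition 2.2]{BS}. With $\ep(\cdot)$ from \eqref{tube}, replace $\Theta$ by the smaller tubular neighborhood
\[
\bigcup_{k\ge1}\{(t,x)\,|\,0\le t<k,\ x\in\Sigma_{\ep(k)}(t)\}.
\]
Fix $t$. The slice of $\Theta$ at $t$ now has the form $\Sigma_\delta(t)$; put $u:=\phi(t,\cdot)$ on it. For $z\in\Sigma(t)$, the solution of $\gamma'=\nabla u(\gamma)$, $\gamma(0)=z$ has unit speed, so it exists in $\Sigma_\delta(t)$ for $|s|<\delta$. It satisfies $\gamma''=\frac12(\nabla|\nabla u|^2)(\gamma)=0$ and $(u\circ\gamma)'=1$. Hence
\[
u(z+s\nabla u(z))=s,\qquad \nabla u(z+s\nabla u(z))=\nabla u(z)\qquad(|s|<\delta).
\]
Let $x\in\Sigma_\delta(t)$, and let $z$ be any point of $\Sigma(t)=\{u=0\}$ nearest to $x$. By the Lagrange multiplier rule, $x=z+s\nabla u(z)$ with $|s|=\dist(x,\Sigma(t))<\delta$. It follows that $|u(x)|=\dist(x,\Sigma(t))$ and $z=x-u(x)\nabla u(x)$. Together with \eqref{sign}, this proves the remaining assertions. \qed

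\subsection{Proof of Theorem \ref{thm-visc}}

We use the barriers of \cite{BS} and test them directly along the flow. Recall that a continuous function $u$ is a viscosity subsolution (resp.\ supersolution) of \eqref{HJ3} if, for every $C^1$-function $\psi$, one has $\p_t\psi+H(t,x,\nabla\psi,u)\le0$ (resp.\ $\ge0$) at each local maximum (resp.\ minimum) point of $u-\psi$ in $(0,\infty)\times\Omega$. A viscosity solution is both.

As in \cite{BS}, we rely on Perron's method \cite[Theorem 3.1]{Ishii} and the comparison principle \cite[Theorem 8.2]{CIL}. Together they give the following statement.

\medskip\noindent
{\it Let $G(t,x,p,u)$ be continuous on $[0,\infty)\times\bar\Omega\times\R^3\times\R$, nondecreasing in $u$, and Lipschitz in $x$ with constant $L|p|$. Suppose that $\p_tu+G(t,x,\nabla u,u)=0$ has a subsolution $\rho^-$ and a supersolution $\rho^+\ge\rho^-$ in $C^0([0,\infty)\times\bar\Omega)$, both equal to $\phi^0$ at $t=0$ and to $0$ on $\p\Omega$. Then it has exactly one viscosity solution in $C^0([0,\infty)\times\bar\Omega)$ with these data, and this solution lies between $\rho^-$ and $\rho^+$.}
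\medskip

\noindent Since $|R(p)||p|\le1$, we have
\begin{align}\label{Lip}
|H(t,x,p,u)-H(t,x,p,u')|\le L|u-u'|,\qquad H(t,x,p,0)=v(t,x)\cdot p.
\end{align}
The substitution $u=e^{Lt}w$ turns $H$ into $G=Lw+e^{-Lt}H(t,x,e^{Lt}p,e^{Lt}w)$. By \eqref{Lip} and the Lipschitz continuity of $v$, this $G$ has the required properties. So the statement applies to \eqref{HJ3} as well.

Put $\D:=\p_t+v(t,x)\cdot\nabla$ and $f(t,x):=\phi^0(X(0,t,x))$. By Lemma \ref{flow}, $f$ extends continuously by $0$ to $[0,\infty)\times\p\Omega$. The continuous functions
\[
\rho^-:=\min\{e^{Lt}f,e^{-Lt}f\},\qquad \rho^+:=\max\{e^{Lt}f,e^{-Lt}f\}
\]
have the required initial and boundary values. Along a solution of \eqref{ODE}, $f$ is constant, so $\rho^\pm$ has the derivative $\pm L|\rho^\pm|$. At an interior local extremum of $\rho^\pm-\psi$, we therefore have $\D\psi=\pm L|\rho^\pm|$, and \eqref{Lip} gives
\[
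\pm\big(\p_t\psi+H(t,x,\nabla\psi,\rho^\pm)\big)\ge\pm\D\psi-L|\rho^\pm|=0.
\]
Thus $\rho^-$ is a subsolution and $\rho^+$ is a supersolution, and $\tilde\phi$ exists and is unique. Both barriers satisfy \eqref{sign}, and hence so does $\tilde\phi$. \qed

\subsection{Proof of Theorem \ref{thm-reg}}

We localize with a function of $e^{\alpha t}\phi^2$, an idea taken from \cite{BFS} and \cite{BS}. By Theorem \ref{thm-main}\,(ii), $|\nabla\phi|^2\ge r_\ast$ in $\Theta$, so $\phi$ solves \eqref{HJ3} classically there. Fix $T>0$ and consider the compact set
\[
K:=\{(t,x)\,|\,0\le t\le T,\ \dist(x,\Sigma(t))\le\ep(T)/2\}\subset\Theta.
\]
Let $S$ be the part of $K$ where $\dist(x,\Sigma(t))=\ep(T)/2$, and put $\beta:=\max_K|\nabla\phi|$. By \eqref{sign}, there is $m>0$ with $\phi^2\ge2m$ on $S$.

The map $R$ is bounded and Lipschitz, since it is $C^1$-smooth and equals $p/|p|^2$ for $|p|\ge1$. The difference $H(t,x,p+\zeta,u)-H(t,x,p,u)-v(t,x)\cdot\zeta$ equals
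\[
\big[v(t,x-uR(p+\zeta))-v(t,x)\big]\cdot\zeta+\big[v(t,x-uR(p+\zeta))-v(t,x-uR(p))\big]\cdot p.
\]
With \eqref{Lip} and $C:=L(\sup|R|+\beta\,{\rm Lip}\,R)$, this gives, for $|p|\le\beta$,
\begin{align}\label{pert}
|H(t,x,p+\zeta,u+w)-H(t,x,p,u)-v(t,x)\cdot\zeta|\le C|u||\zeta|+L|w|.
\end{align}
Put $g:=e^{2(L+C\beta)t}\phi^2$. By \eqref{Lip}, $|\D\phi|\le L|\phi|$, so $\D g\ge2C\beta g\ge C|\phi||\nabla g|$ in $K$. Let $\chi:=M\max\{g-m,0\}^2$, where $M>0$ is so large that $\chi\ge|\tilde\phi-\phi|$ on $S$. Since $\chi$ is a nondecreasing $C^1$-function of $g$, it also satisfies $\D\chi\ge C|\phi||\nabla\chi|$ in $K$.

Let $\sigma\in\{1,-1\}$ and suppose that
\[
\delta:=\max_K\,(T-t)\big(\sigma e^{-Lt}(\tilde\phi-\phi)-\chi\big)>0.
\]
The maximum is not attained at $t=0$, at $t=T$ or on $S$, so it is attained at an interior point of $K$. Put $w:=e^{Lt}(\chi+\delta/(T-t))$ and $\psi:=\phi+\sigma w$. Then $\sigma(\tilde\phi-\psi)$ has the local maximum $0$ at that point. There, the viscosity inequality for $\tilde\phi$, the equation for $\phi$ and \eqref{pert} give
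\[
0\ge\sigma\big(\p_t\psi+H(t,x,\nabla\psi,\psi)\big)\ge\D w-C|\phi||\nabla w|-Lw\ge\frac{\delta e^{Lt}}{(T-t)^2}>0,
\]
which is absurd. Hence $|\tilde\phi-\phi|\le e^{Lt}\chi$ in $K$ for $t<T$. In particular, $\tilde\phi=\phi$ on the set $\{(t,x)\in K\setminus S\,|\,t<T,\ g<m\}$. This set is relatively open in $[0,\infty)\times\Omega$ and contains $\{t\}\times\Sigma(t)$ for all $t<T$. The union of these sets over $T>0$ is the desired $\tilde\Theta$. \qed

\section{Conclusion}

We have proved the results of \cite{BS} under their original hypotheses. For the main theorem, the argument of Subsection \ref{sec-main} differs from the earlier one in three ways.
\begin{itemize}
\item[(1)] The nonlinear characteristic system, its variational equations and their a priori estimates do not appear. Formula \eqref{formula} uses only the initial data, the flow of $v$ and its Jacobian matrix.
\item[(2)] No time step is chosen and nothing is restarted. A single parametrization serves for all $t\ge0$, and only the width of the neighborhood depends on time.
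\item[(3)] No existence theorem for first-order PDEs is invoked. Identity \eqref{key} yields the nondegeneracy of the parametrization, the equation, the $C^2$-regularity and the preservation of $|\nabla\phi|$.
\end{itemize}
For the two results on viscosity solutions, the strategy remains that of \cite{BS}, and only the verifications are shorter. The dimension three plays no role in any of the proofs.

\section*{Appendix}

We prove Lemma \ref{flow}, starting with the usual Nagumo-type invariance argument. Let $\gamma$ be a solution of \eqref{ODE} in $\Omega$. The function $d(t):=\dist(\gamma(t),\p\Omega)$ is locally Lipschitz. If $b\in\p\Omega$ is nearest to $\gamma(t)$, then, as $h\to0+$,
\begin{align*}
d(t\pm h)&\le|\gamma(t\pm h)-b\mp hv(t,b)|+\dist(b\pm hv(t,b),\p\Omega)\\
&\le(1+Lh)\,d(t)+o(h)+\dist(b\pm hv(t,b),\p\Omega).
\end{align*}
By (H2), $|d'|\le Ld$ almost everywhere, so $d(s)\le e^{L|s-t|}d(t)$ for all $s,t$ in the interval of existence. This is the asserted estimate. It also confines $\gamma$ to a compact subset of $\Omega$ on bounded time intervals, so $\gamma$ extends to all of $[0,\infty)$.

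If $F(t,w)$ and $D_wF(t,w)$ are continuous on an open set, then the solution of $w'=F(t,w)$ is unique and $C^1$-smooth jointly in time, initial time and initial value, and its Jacobian matrix with respect to the initial value solves the linearized equation \cite[Chapter V, Theorem 3.1]{Hartman}. Put $v(t,\cdot):=v(0,\cdot)$ for $t<0$. Applied to \eqref{ODE}, this theorem shows that $X$ is $C^1$-smooth and that $X_t$ and $X(0,t,\cdot)$ are mutually inverse. It also shows that $(X_t(z),DX_t(z))$ solves
\[
x'=v(t,x),\quad A'=Dv(t,x)A,\qquad x(0)=z,\quad A(0)=I.
\]
By (H1), the theorem applies to this system too, so $DX_t(z)$ is $C^1$-smooth in $(t,z)$. \qed

\end{document}
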